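\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dom}{\Omega}
\newcommand{\bd}{\partial\Omega}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\Tail}{\operatorname{Tail}}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\step}[2]{\smallskip\noindent\textbf{Step #1 --} \textit{#2}}

\title[Wiener criterion for censored equations]{On the Wiener criterion for censored non-local equations set in an arbitrary open set}
\author{Claude}
\date{Autonomous unpublished manuscript}

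\begin{document}

\begin{abstract}
We characterize the regular boundary points of the Dirichlet problem for the regional fractional Laplacian, the generator of the censored stable process. When the order $\alpha$ is larger than $1$ and $\Omega$ is any bounded open set, a point is regular if and only if the complement of $\Omega$ satisfies Wiener's test there. Thus censoring changes the rate at which solutions reach their boundary values, but never the set of points where they do so. The result holds for regional operators of fractional $p$-Laplace type with measurable kernels, for all $1<p<\infty$, and comes with a modulus of continuity. For $\alpha\le1$ we prove, under a measure density condition on $\Omega$, that the right test involves the boundary instead of the complement. As an application we determine when the censored stable semigroup is a Feller semigroup on $C_0(\Omega)$.
\end{abstract}
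\maketitle

\section{Introduction}

Wiener's theorem \cite{Wi} identifies the boundary points of an open set at which harmonic functions take their prescribed values: they are the points where a series of capacities of the complement diverges. This test has proved very stable. It was extended to measurable coefficients by Littman, Stampacchia and Weinberger \cite{LSW}, to the $p$-Laplacian by Maz'ya \cite{Ma} and Kilpel\"ainen and Mal\'y \cite{KM}, and to fractional operators by Bj\"orn \cite{Bj} and Kim, Lee and Lee \cite{KLL}. In the fractional results the data are given on the whole complement. In probabilistic terms, the process is stopped when it jumps out.

A jump process can also be confined by suppressing the jumps that would leave the set. This gives the censored stable process of Bogdan, Burdzy and Chen \cite{BBC}, which can only die by approaching the boundary from inside. The corresponding Dirichlet problem has data on the boundary alone. Which boundary points are regular for it?

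The answer cannot be read off from the uncensored case. In a smooth domain, solutions of order $\alpha\in(1,2)$ vanish like the power $\alpha-1$ of the distance to the boundary, and not like the power $\alpha/2$. For $\alpha\le1$ a smooth boundary is never reached. In a rough set two effects compete, since a larger complement offers a larger target but also removes more of the jumps that lead to it.

\medskip
\noindent\textsc{Censored equations with Dirichlet condition --}
Let $\dom\subset\R^N$ be bounded and open, $1<p<\infty$ and $0<\alpha<p$. We consider
\begin{equation}\label{E}
\begin{cases}
\LL u=f&\text{in }\dom,\\
u=g&\text{on }\bd,
\end{cases}
\end{equation}
where
\[
\LL u(x)=2\,\mathrm{P.V.}\int_\dom|u(x)-u(y)|^{p-2}\big(u(x)-u(y)\big)\,k(x,y)\,dy
\]
and $k$ is symmetric, measurable and comparable to $|x-y|^{-N-\alpha}$. The regional fractional Laplacian corresponds to $p=2$ and $k=c|x-y|^{-N-\alpha}$. In that case the extension of $u$ by zero solves a fractional Laplace equation with the potential
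\[
\int_{\R^N\setminus\dom}|x-y|^{-N-\alpha}\,dy .
\]
This potential has critical size, and its sign works against the decay of $u$. So it cannot be treated as a perturbation, and barriers for the fractional Laplacian are of no direct use.

\medskip
\noindent\textsc{Main results --}
We prove in Theorem \ref{thm:main} that $x_0\in\bd$ is regular for \eqref{E} if and only if
\begin{equation}\label{wiener}
\WW(x_0):=\int_0^1\Big(\frac{\capa\big(F\cap\overline B_r(x_0),B_{2r}(x_0)\big)}{r^{N-\alpha}}\Big)^{\frac1{p-1}}\frac{dr}r=\infty ,
\end{equation}
where $\capa$ is the usual capacity of $W^{\alpha/p,p}(\R^N)$. There are two cases.

The main one is $\alpha>1$. Here $F=\R^N\setminus\dom$, and \emph{nothing is assumed on $\dom$}. Condition \eqref{wiener} is then exactly the one found in \cite{KLL} for the uncensored operator, so the two problems have the same regular points in every bounded open set.

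The second case is $\alpha\le1$, where this statement is false. For sets with a measure density condition we prove that \eqref{wiener} is the right test with $F=\bd$. We do not treat $\alpha\le1$ for sets without this condition.

Section \ref{sec:def} contains the assumptions and definitions, and Section \ref{sec:energy} the local estimates. The threshold $\alpha=1$ enters there. Slicing along lines shows that, above it, the energy of the censored jumps is controlled in every ball by that of the remaining ones. This only holds for functions which are constant on the boundary, and it is not a comparison of solutions. The two halves of the proof are arranged so that it is applied to such functions only.

In Section \ref{sec:thick} we prove that \eqref{wiener} is sufficient, with an explicit modulus of continuity. No lower bound on the volume of $\dom$ is available. The one we need is produced by the equation, at each scale where the supremum of the solution fails to drop. In Section \ref{sec:thin} we prove that \eqref{wiener} is necessary. In Section \ref{sec:main} we collect the results, add a characterization by barriers, and deduce that the censored stable semigroup is Feller on $C_0(\dom)$ exactly when \eqref{wiener} holds at every boundary point.

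\medskip
\noindent\textsc{Related work --}
The paper \cite{BBC} decides, for large classes of non-smooth sets, whether the censored process approaches the boundary at all. It also proves a boundary Harnack principle in $C^{1,1}$ sets. Guan \cite{Gu} treats $C^{1,\beta}$ and Lipschitz domains, and Chen, Kim and Song \cite{CKS} give heat kernel estimates in $C^{1,1}$ sets. Fall \cite{Fa} proves H\"older estimates for \eqref{E} in $C^1$ domains and finer ones in $C^{1,\beta}$ domains. All these results concern $p=2$. For $p=2$ and sets with the measure density condition, one could also approach \eqref{wiener} through the heat kernel bounds of Chen and Kumagai \cite{CK}. That route is closed for general open sets and for $p\ne2$. We know of no earlier necessary and sufficient condition in either situation.

For uncensored operators the theory is well developed. Besides \cite{Bj,KLL}, we mention the study of capacities and fine continuity by Bj\"orn, Bj\"orn and Kim \cite{BBK}, and the capacitary moduli of continuity of Kim, Lee and Weidner \cite{KLW}. Theorem \ref{thm:thick} is a censored counterpart of the latter.

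Several of our tools are borrowed. Proposition \ref{prop:jumps} is a localized form of the Hardy inequality of Loss and Sloane \cite{LS}, whose $L^p$ version is due to Frank and Seiringer and appears in the same paper. The slicing is taken from there. The Caccioppoli inequality is of the kind used by Di Castro, Kuusi and Palatucci \cite{DKP}, and the use of its long range term comes from Caffarelli, Chan and Vasseur \cite{CCV} and Cozzi \cite{Co}. The passage from an integral bound to a capacity bound follows Gariepy and Ziemer \cite{GZ}. The iteration in Section \ref{sec:thin} is a variant of that of \cite{KM}, which was adapted to nonlocal equations in \cite{KMS,KLL}. The proof of Lemma \ref{lem:sob} is a known averaging argument, usually attributed to Brezis.

\section{Assumptions and definition of solutions}\label{sec:def}

Throughout, $N\ge1$, $1<p<\infty$, $0<\alpha<p$, $s=\alpha/p$, and $\dom$ is a nonempty bounded open set. Suprema, infima and limits of measurable functions are essential ones. We write $d\mu=|x-y|^{-N-\alpha}dx\,dy$ and
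\[
[u]_A^p=\iint_{A\times A}|u(x)-u(y)|^p\,d\mu,\qquad [u]=[u]_{\R^N}.
\]
Let $W=\{u\in L^p(\dom):[u]_\dom<\infty\}$ with its natural norm, and let $W_0$ be the closure of $C_c^\infty(\dom)$ in $W$. We always assume $(\mathrm H_k)$ and one of $(\mathrm H_\dom^1)$, $(\mathrm H_\dom^2)$.
\begin{itemize}
\item[$(\mathrm H_k)$] The kernel $k$ is measurable and symmetric on $\dom\times\dom$, and for some $\Lambda\ge1$,
\[\Lambda^{-1}\le k(x,y)|x-y|^{N+\alpha}\le\Lambda .\]
\item[$(\mathrm H_\dom^1)$] Order above one: $\alpha>1$. We then set $X=\R^N$ and $F=\R^N\setminus\dom$.
\item[$(\mathrm H_\dom^2)$] Order at most one: $\alpha\le1$, $1\notin W_0$, and for some $c_0>0$,
\[|\dom\cap B_r(x)|\ge c_0r^N\qquad\text{for }x\in\overline\dom,\ 0<r\le1.\]
We then set $X=\dom$ and $F=\bd$.
\end{itemize}
The constants $C,c>0$ depend only on $N,p,\alpha,\Lambda$, and on $c_0$ in the second case.

\begin{remark}\label{rem:poincare}
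If $1\in W_0$, the boundary is invisible and there is no Dirichlet problem. This happens for a ball when $\alpha\le1$. Under $(\mathrm H_\dom^1)$ it is excluded by Proposition \ref{prop:jumps}, since $[1_\dom]>0$. Let $\bar u$ be the mean of $u$ on $\dom$. As $\dom$ is bounded, $\|u-\bar u\|_W\le C_\dom[u]_\dom$. For $u\in W_0$ we also have $|\bar u|\operatorname{dist}(1,W_0)\le\|u-\bar u\|_W$. Hence in both cases
\begin{equation}\label{poincare}
\|u\|_{L^p(\dom)}\le C_\dom[u]_\dom\qquad\text{for }u\in W_0 .
\end{equation}
\end{remark}

We use the following standard facts without comment. The space $W$ is stable under composition with, and multiplication by, Lipschitz functions, and $W\cap L^\infty$ is an algebra. The space $W_0$ contains every $w\in W$ with compact support in $\dom$, and every $w\in W$ such that $|w|\le|u|$ for some $u\in W_0$. Set
\[
\EE(u,\phi)=\iint_{\dom\times\dom}|u(x)-u(y)|^{p-2}\big(u(x)-u(y)\big)\big(\phi(x)-\phi(y)\big)k(x,y)\,dx\,dy .
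\]

\begin{definition}
Let $u\in W$, $f\in L^\infty(\dom)$, and let $g$ be Lipschitz on $\R^N$.

\noindent(i) We write $\LL u\le f$ if $\EE(u,\phi)\le\int f\phi$ for all nonnegative $\phi\in W_0$, and similarly for $\LL u\ge f$. The function $u$ is a \emph{solution} of \eqref{E} if both hold and $u-g\in W_0$.

\noindent(ii) For a ball $B$ and $l\in\R$, we say that $u\le l$ \emph{on} $\bd\cap B$ if $\eta(u-l)_+\in W_0$ for every Lipschitz $\eta$ with compact support in $B$. We say that $u$ \emph{vanishes on} $\bd\cap B$ if $|u|\le0$ there.

\noindent(iii) A point $x_0\in\bd$ is \emph{regular} if, for every Lipschitz $g$, the solution $u_g$ of \eqref{E} with $f=0$ tends to $g(x_0)$ at $x_0$.
\end{definition}

\begin{remark}\label{rem:wp}
By \eqref{poincare} and strict convexity, \eqref{E} has a unique solution and the comparison principle holds. If $u-g\in W_0$ and $g\le l$ pointwise on $\bd\cap B$, then $u\le l$ on $\bd\cap B$ in the sense of (ii). Indeed $\eta(g-l-\eps)_+$ has compact support in $\dom$ for every $\eps>0$. In particular $\|u_g-u_{g'}\|_\infty\le\max_{\bd}|g-g'|$. So $g\mapsto u_g$ extends to $C(\bd)$, and continuous data give the same regular points. Note that the conditions in (ii) always hold when $B\subset\dom$.
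\end{remark}

We place the centre of the balls under consideration at the origin. For a compact set $E\subset B$, let
\[
\capa(E,B)=\inf\big\{[\psi]^p:\ \psi\in C_c^\infty(B),\ \psi\ge1\text{ on }E\big\},
\]
and put
\[
\delta(r)=r^{\alpha-N}\capa(F\cap\overline B_r,B_{2r}),\qquad
\Tail(u;r)=\Big(r^\alpha\int_{\dom\setminus B_r}\frac{u_+^{p-1}}{|x|^{N+\alpha}}\,dx\Big)^{\frac1{p-1}} .
\]
A function supported in $B_{2r}$ satisfies $\|\psi\|_p^p\le Cr^\alpha[\psi]^p$. Multiplication by a cutoff function therefore gives
\begin{equation}\label{delta}
\delta(r)\le C,\qquad\delta(r)\le C\delta(r')\quad\text{for }r\le r'\le8r .
\end{equation}

\begin{remark}
For $0<r\le1$, the change of function $u\mapsto u(r\,\cdot)$ preserves the assumptions with the same constants. It replaces $f$ by $r^\alpha f(r\,\cdot)$, and turns $\delta(r)$ and $\Tail(\cdot\,;r)$ into $\delta(1)$ and $\Tail(\cdot\,;1)$. We state the local estimates at unit scale.
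\end{remark}

\section{Energy estimates up to the boundary}\label{sec:energy}

The first result says that no energy is lost by censoring, provided the function vanishes on the boundary.

\begin{proposition}\label{prop:jumps}
Let $B$ be a ball and let $w\in W$ vanish on $\bd\cap B$. Extend $w$ by zero to $X$. Then
\[[w]_{X\cap B}\le C[w]_{\dom\cap B}.\]
In particular $[w]_X\le C[w]_\dom$ for $w\in W_0$.
\end{proposition}

\begin{proof}
Only the case $\alpha>1$, $X=\R^N$ needs a proof. Let $\varphi$ be Lipschitz on $(0,\ell)$ and zero near $0$, and set $\|\varphi\|^p=\int_0^\ell|\varphi|^pt^{-\alpha}dt$. For $0<\sigma<1/2$ we have $\|\varphi(\sigma\,\cdot)\|^p\le2^{1-\alpha}\|\varphi\|^p$. Since $\alpha>1$, this yields $\|\varphi\|\le C\|\varphi-\varphi(\sigma\,\cdot)\|$. Taking $p$-th powers and integrating in $\sigma$, we get
\begin{equation}\label{hardy}
\int_0^\ell\frac{|\varphi(t)|^p}{t^\alpha}\,dt\le C\int_0^\ell\!\!\int_0^\ell\frac{|\varphi(t)-\varphi(t')|^p}{|t-t'|^{1+\alpha}}\,dt'dt .
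\end{equation}

Now let $w\in C_c^\infty(\dom)$. In polar coordinates, $[w]_A^p$ is the integral, over all lines and against a fixed measure, of the one-dimensional energies with kernel $|t-t'|^{-1-\alpha}$ on the sections of $A$. So we may argue on one line. Let $I$ and $O\subset I$ be the sections of $B$ and $\dom\cap B$. Then $I$ is an interval, and we must bound
\[\int_O|w(t)|^p\int_{I\setminus O}|t-t'|^{-1-\alpha}\,dt'dt .\]
Let $(a,b)$ be a component of $O$. If $a\notin I$, there is no point $t'\le a$ in $I$. If $a\in I$, then $w$ vanishes near $a$, and these points contribute at most $\alpha^{-1}\int_a^b|w|^p(t-a)^{-\alpha}dt$. By \eqref{hardy} this is controlled by the energy on $(a,b)$. The points $t'\ge b$ are treated in the same way, and we sum over the components.

Fatou's lemma extends the inequality to $W_0$. In the general case we apply it on $B'\Subset B$ to $\eta w$, with $\eta=1$ on $B'$, and let $B'$ increase to $B$. For the last statement we let $B$ increase to $\R^N$.
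\end{proof}

We fix the exponents
\begin{equation}\label{exponents}
\chi=1+\frac\alpha N,\quad\tau=\frac{(p-1)(\chi-1)}{p-1+\chi},\quad\gamma=\frac{p-1-\tau}p,\quad q=(1+\tau)(p-1).
\end{equation}
They satisfy $0<\tau<p-1$, $0<\gamma<1$ and $q=\gamma p\chi$. The next two lemmas are proved in Appendix \ref{app}.

\begin{lemma}\label{lem:sob}
For $w\in L^p(X)$ we have
\[\|w\|_{L^{p\chi}(X)}^p\le C\big([w]_X^p+\|w\|^p_{L^p(X)}\big).\]
The same holds with $\R^N$ in place of $X$ and, if $w\in W_0$, with $\dom$ in place of $X$.
\end{lemma}

\begin{lemma}\label{lem:cap}
Let $w\in W$ vanish on $\bd\cap B_3$, extend it by zero to $X$, and let $M>0$. Then
\[\delta(1)M^p\le C\Big([w]^p_{\dom\cap B_2}+\int_{X\cap B_2}|M-w|^p\Big).\]
\end{lemma}

By a \emph{cutoff in $B$ with constant $L\ge1$} we mean an $L$-Lipschitz function $\eta:\R^N\to[0,1]$ supported in $B$ at distance at least $1/L$ from $\partial B$. It satisfies $\int|\eta(x)-\eta(y)|^p|x-y|^{-N-\alpha}dy\le CL^\alpha$. Put
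\[[w]_{A,\eta}^p=\iint_{A\times A}|w(x)-w(y)|^p\min\big(\eta(x),\eta(y)\big)^p\,d\mu .\]
If $\eta(x)\ge\eta(y)$, the increment of $w\eta$ is at most $|w(x)-w(y)|\eta(y)+|w(x)|(\eta(x)-\eta(y))$. Hence
\begin{equation}\label{product}
[w\eta]_A^p\le C[w]_{A,\eta}^p+CL^\alpha\int_{A\cap B}|w|^p .
\end{equation}

We also need an elementary inequality. For $A_1>A_2\ge0$ and $\xi,\zeta\ge0$,
\begin{equation}\label{alg}
A_1\xi^p-A_2\zeta^p\ge\frac{A_1-A_2}2\,\xi^p-CA_2\Big(\frac{A_1}{A_1-A_2}\Big)^{p-1}|\xi-\zeta|^p .
\end{equation}
It is trivial if $A_2=0$. Otherwise take $\eps=(A_1-A_2)/(2A_2)$ in the convexity inequality $\zeta^p\le(1+\eps)\xi^p+C(1+1/\eps)^{p-1}|\xi-\zeta|^p$.

\begin{lemma}\label{lem:cacc}
Let $h\in W$, let $B=B_r$ with $1\le r\le8$, and let $\eta$ be a cutoff in $B$ with constant $L$. Let $\Phi\ge0$ be Lipschitz, nondecreasing, and strictly increasing where positive. For $a>b$ set
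\[\omega(a,b)=\Phi(b)\Big(\frac{(a-b)\Phi(a)}{\Phi(a)-\Phi(b)}\Big)^{p-1},\]
with $\omega=0$ if $\Phi(b)=0$. Let $D=\{(x,y)\in(\dom\cap B)^2:h(x)>h(y)\}$, and assume that $\omega(h(x),h(y))\le\Gamma(x)+\Gamma(y)$ on $D$, with $\Gamma\ge0$. Put $\phi=\Phi(h)\eta^p$ and
\[Q=\iint_D\big(h(x)-h(y)\big)^{p-1}\big(\Phi(h(x))-\Phi(h(y))\big)\eta(x)^p\,d\mu .\]
Then
\begin{align*}
Q\le{}&C\,\EE(h,\phi)_++CL^\alpha\int_{\dom\cap B}\Gamma\\
&+CL^{N+\alpha}\int_\dom\phi(y)\int_{\dom\setminus B}\frac{(h(x)-h(y))_+^{p-1}}{|x|^{N+\alpha}}\,dx\,dy .
\end{align*}
Moreover $[\Psi(h)]^p_{\dom,\eta}\le2Q$, where $\Psi'=(\Phi')^{1/p}$.
\end{lemma}

\begin{proof}
By symmetry, $\EE(h,\phi)$ is twice the integral over $\{h(x)>h(y)\}$. On $D$ we use \eqref{alg} with $A_1=\Phi(h(x))$, $A_2=\Phi(h(y))$, $\xi=\eta(x)$ and $\zeta=\eta(y)$. Pairs with $y\notin B$ contribute nonnegative terms. For $x\notin B$ and $y$ in the support of $\eta$ we have $|x|\le9L|x-y|$, which gives the last term. Finally $|\Psi(a)-\Psi(b)|^p\le(a-b)^{p-1}(\Phi(a)-\Phi(b))$ by H\"older's inequality.
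\end{proof}

For $\Phi(t)=(t-l)_+$ we have $\omega(a,b)\le(a-l)_+^p$, so that $\Gamma=(h-l)_+^p$ is allowed. This choice gives the next two lemmas, in which the balls may have any centre.

\begin{lemma}\label{lem:DG}
For every $K\ge1$ there is $\nu>0$, depending only on $K$ and the structural constants, with the following property. Assume that $\LL h\le f$, that $h\le l$ on $\bd\cap B_2$, and that for some $\lambda>0$
\[
\Tail(h-l;1)+\|f\|_\infty^{\frac1{p-1}}\le K\lambda,\qquad\int_{\dom\cap B_2}(h-l)_+^p\le\nu\lambda^p .
\]
Then $h\le l+\lambda$ in $\dom\cap B_1$.
\end{lemma}

\begin{proof}
Let $r_j=1+2^{-j}$, $w_j=(h-l-\lambda(1-2^{-j}))_+$ and $Y_j=\lambda^{-p}\int_{\dom\cap B_{r_j}}w_j^p$. Let $\eta_j$ be a cutoff in $B_{r_j}$ with constant $C2^j$, equal to $1$ on $B_{r_{j+1}}$. On $E_j=\{w_{j+1}>0\}\cap B_{r_j}$ we have $w_j\ge2^{-j-1}\lambda$. Hence
\[|E_j|\le C2^{jp}Y_j,\qquad\int_{E_j}w_{j+1}\le C2^{jp}\lambda Y_j .\]
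Since $w_{j+1}\eta_j^p\in W_0$, Lemma \ref{lem:cacc} and \eqref{product} give $[w_{j+1}\eta_j]_\dom^p\le C_K\beta^j\lambda^pY_j$ for some structural $\beta>1$. By Lemma \ref{lem:sob} and H\"older's inequality,
\[Y_{j+1}\le C_K\beta^jY_j|E_j|^{1-1/\chi}\le C_K(2^p\beta)^jY_j^{2-1/\chi}.\]
So $Y_j\to0$ if $Y_0\le\nu$ and $\nu$ is small.
\end{proof}

Taking $l=\max_{\bd}g$ and $\lambda$ large, and arguing likewise with $-u$, we see that solutions of \eqref{E} are bounded.

\begin{lemma}\label{lem:harnack}
Assume that $\LL h\le f$, that $h\le M$ in $\dom\cap B_8$, and that $\dom\cap B_1\neq\emptyset$. Let $\lambda>0$ satisfy
\[\lambda\ge M-\sup_{\dom\cap B_1}h+\Tail(h-M;8)+\|f\|_\infty^{\frac1{p-1}},\]
and assume that $h\le M-8\lambda$ on $\bd\cap B_8$. Then
\[
\big|\{h>M-4\lambda\}\cap\dom\cap B_2\big|\ge c,\qquad\int_{\dom\cap B_8}(M-h)^{p-1}\le C\lambda^{p-1}.
\]
\end{lemma}

\begin{proof}
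Take $l=M-4\lambda$. Then $(h-l)_+\le4\lambda$ in $\dom\cap B_8$ and $\Tail(h-l;1)\le C\lambda$. If the first inequality failed for a small $c$, Lemma \ref{lem:DG} would give $h\le M-3\lambda$ in $\dom\cap B_1$. This contradicts the choice of $\lambda$.

Next take $l=M-8\lambda$, and apply Lemma \ref{lem:cacc} in $B_8$ with $\Phi(t)=(t-l)_+$ and $\eta=1$ on $B_2$. This gives $Q\le C\lambda^p$. Keep in $Q$ only the pairs with $x\in B_2$, $h(x)>M-4\lambda$ and $h(y)<l$. By the first inequality,
\[c\lambda\int_{\dom\cap B_8}(l-h)_+^{p-1}\le C\lambda^p .\]
Since $M-h\le(l-h)_++8\lambda$, the proof is complete.
\end{proof}

\section{Boundary behavior I. Thick points}\label{sec:thick}

In this section $0\in\bd$. We show that divergence of the Wiener integral forces solutions to reach their boundary value.

\begin{theorem}\label{thm:thick}
Let $0<r\le R\le1$. Assume that $u\in W$ is bounded above, that $\LL u\le f$, and that $u\le m$ on $\bd\cap B_R$. Then
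\[
\sup_{\dom\cap B_r}(u-m)_+\le CH\exp\Big(-c\int_r^R\delta(\rho)^{\frac1{p-1}}\frac{d\rho}\rho\Big),
\]
where
\[H=\sup_{\dom\cap B_R}(u-m)_++\Tail(u-m;R)+\big(R^\alpha\|f\|_\infty\big)^{\frac1{p-1}}.\]
\end{theorem}

We may apply this to $u$ and $-u$, with $m$ the maximum of $g$, respectively $-g$, on $\bd\cap\overline B_R$. Letting $r\to0$ and then $R\to0$ gives the first part of the next result. The choice $R=\sqrt r$ gives the second.

\begin{corollary}\label{cor:thick}
Let $u$ solve \eqref{E}. If $\WW(0)=\infty$, then $u(x)\to g(0)$ as $x\to0$. If $\inf_{0<r<1}\delta(r)>0$, then $u-g(0)=O(|x|^\beta)$ for some $\beta>0$.
\end{corollary}

The theorem comes from the following estimate at one scale, which we prove afterwards.

\begin{lemma}\label{lem:step}
Assume that $\LL h\le f$, that $h\le0$ on $\bd\cap B_8$, and that $h\le M$ in $\dom\cap B_8$, with $M\ge0$. Then
\[
\delta(1)^{\frac1{p-1}}M\le C\Big(M-\sup_{\dom\cap B_1}h_++\Tail(h-M;8)+\|f\|_\infty^{\frac1{p-1}}\Big).
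\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:thick}]
Let $h=u-m$ and $r_j=8^{-j}R$, and set
\begin{gather*}
M_j=\sup_{\dom\cap B_{r_j}}h_+,\qquad D_j=M_j-M_{j+1},\\
T_j=\Tail(h-M_j;r_j)+\big(r_j^\alpha\|f\|_\infty\big)^{\frac1{p-1}}.
\end{gather*}
After scaling, Lemma \ref{lem:step} reads
\begin{equation}\label{rec}
\delta(r_{j+1})^{\frac1{p-1}}M_j\le C(D_j+T_j).
\end{equation}
To absorb the tails, let $\theta^{p-1}=8^{-\alpha/2}$ and define
\[S_0=H,\qquad S_{j+1}=\theta(S_j+D_j).\]
Then $S_j=\theta^jH+\sum_{i<j}\theta^{j-i}D_i$. In particular $H\le\theta^{-j}S_j$, and $M_i-M_j\le\theta^{i-j}S_j$ for $i<j$. Splitting the tail into annuli, we find
\[
T_j^{p-1}\le C8^{-j\alpha}H^{p-1}+C\sum_{i<j}8^{-(j-i)\alpha}(M_i-M_j)^{p-1}\le CS_j^{p-1}.
\]
Put $H_j=M_j+S_j$. By \eqref{rec} and the bound $\delta\le C$,
\[
H_j-H_{j+1}=(1-\theta)(D_j+S_j)\ge c\,\delta(r_{j+1})^{\frac1{p-1}}H_j .
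\]
Therefore $M_j\le2H\exp\big(-c\sum_{i=1}^j\delta(r_i)^{1/(p-1)}\big)$. We pass from the sum to the integral by \eqref{delta}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:step}]
Let $\lambda$ be any number strictly larger than the bracket on the right-hand side. Since $\delta(1)\le C$, we may assume that $8\lambda<M$. Then $\sup_{\dom\cap B_1}h>0$ and Lemma \ref{lem:harnack} applies. Extend $h_+$ by zero to $X$, and set, in $X\cap B_8$,
\[v=M-h_+\in[0,M],\qquad V=1+v/\lambda .\]
Lemma \ref{lem:harnack} gives
\begin{equation}\label{V}
\big|\{V<5\}\cap\dom\cap B_2\big|\ge c,\qquad\int_{\dom\cap B_8}V^{p-1}\le C .
\end{equation}

\step{1}{A gain of integrability, on all of $X$.}
For $t\le M$ let
\[\Phi_1(t)=\Big(1+\frac{M-t_+}\lambda\Big)^{-\tau}-\Big(1+\frac M\lambda\Big)^{-\tau},\]
and extend it affinely in a $C^1$ way for $t>M$. It is convex and vanishes for $t\le0$. In $\dom\cap B_8$ we have $0\le\Phi_1(h)\le V^{-\tau}$, and $\Phi_1'(h)=\tau\lambda^{-1}V^{-1-\tau}$ where $h>0$. For any convex $\Phi$, and $a>b$ with $\Phi(b)>0$,
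\begin{equation}\label{convex}
\omega(a,b)\le C\Phi(b)(a-b)^{p-1}+C\Phi(b)^p\Phi'(b)^{1-p}.
\end{equation}
If $0<h(y)<h(x)\le M$, then $h(x)-h(y)\le v(y)$. So for $\Phi_1$ we may take $\Gamma=C\lambda^{p-1}V^{p-1}$.

We apply Lemma \ref{lem:cacc} in $B_8$, with $\eta=1$ on $B_7$. The test function $\phi$ belongs to $W_0$, so $\EE(h,\phi)\le C\lambda^{p-1}$. In the tail term we use
\begin{equation}\label{tailsplit}
(h(x)-h(y))_+\le(h(x)-M)_++v(y).
\end{equation}
By \eqref{V} we obtain $Q\le C\lambda^{p-1}$. Up to an additive constant, $\Psi(h)=-c\lambda^{1-1/p}V^\gamma$. Hence $[V^\gamma]_{\dom\cap B_7}\le C$.

The function $(1+M/\lambda)^\gamma-V^\gamma$ vanishes on $\bd\cap B_8$. Proposition \ref{prop:jumps} therefore gives $[V^\gamma]_{X\cap B_7}\le C$. Comparing with the values on the set in \eqref{V}, we deduce that $\|V^\gamma\|_{L^p(X\cap B_7)}\le C$. By \eqref{product}, Lemma \ref{lem:sob} and the relation $q=\gamma p\chi$,
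\begin{equation}\label{Vq}
\int_{X\cap B_6}V^q\le C .
\end{equation}

\step{2}{The energy of $h_+$.}
Now take $\Phi(t)=\Phi_1(t)+t_+/M$. This function is convex, and it satisfies $\Phi\le2$ and $\Phi'\ge\Phi_1'$ for $t\le M$. By \eqref{convex} we may take $\Gamma=C\lambda^{p-1}V^q$. We apply Lemma \ref{lem:cacc} in $B_6$, with $\eta=1$ on $B_2$. By \eqref{tailsplit} and \eqref{Vq} we get $Q\le C\lambda^{p-1}$ again. Keeping only the part of $Q$ which comes from $t_+/M$, we find
\[[h_+]^p_{\dom\cap B_2}\le CM\lambda^{p-1}.\]
By \eqref{Vq} we also have
\[\int_{X\cap B_2}v^p\le M\int_{X\cap B_2}v^{p-1}\le CM\lambda^{p-1}.\]
Lemma \ref{lem:cap} with $w=h_+$ gives $\delta(1)M^p\le CM\lambda^{p-1}$, and the result follows.
\end{proof}

\section{Boundary behavior II. Thin points}\label{sec:thin}

We still assume that $0\in\bd$. If the Wiener integral converges, then boundary values cannot pull a subsolution up to its maximum at $0$.

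\begin{theorem}\label{thm:thin}
Assume that $\WW(0)<\infty$. Then there is a compact set $Z\subset\dom$ such that every $h\in W$ with
\[\LL h\le0,\qquad h\le1\ \text{ in }\dom,\qquad h\le0\ \text{ in }Z\]
satisfies $\liminf_{x\to0}h(x)\le3/4$.
\end{theorem}

\begin{corollary}\label{cor:thin}
If $\WW(0)<\infty$, then $0$ is not regular.
\end{corollary}

Both proofs use the following notation. Let $\delta^*(r)=\delta(r)+r$. By truncation, we can fix Lipschitz functions $\psi_r:\R^N\to[0,1]$, with compact support in $B_{2r}$ and equal to $1$ near $F\cap\overline B_r$, such that
\begin{equation}\label{psi}
[\psi_r]^p\le\delta^*(r)r^{N-\alpha},\qquad\|\psi_r\|_p^p\le C\delta^*(r)r^N .
\end{equation}
By \eqref{delta}, the assumption $\WW(0)<\infty$ implies
\begin{equation}\label{small}
\sum_{j\ge0}\delta^*(2^{-j}R)^{\frac1{p-1}}\to0\qquad\text{as }R\to0 .
\end{equation}

\begin{proof}[Proof of Corollary \ref{cor:thin}]
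If $\alpha>N$, Morrey's embedding gives $\delta\ge c$. So here $\alpha\le N$, and $\|\psi_r\|_W\to0$ as $r\to0$. Let $u_r$ solve \eqref{E} with $f=0$ and $g=\psi_r$. Then $0\le u_r\le1$ and, by minimality, $[u_r]_\dom\le C[\psi_r]$. By \eqref{poincare}, $u_r\to0$ in $L^p(\dom)$.

Cover $Z$ by finitely many small balls whose doubles lie in $\dom$. Lemma \ref{lem:DG}, with $l=0$ and $\lambda=1/2$, shows that $u_r\le1/2$ in $Z$ for small $r$. Theorem \ref{thm:thin} applied to $2u_r-1$ gives $\liminf_{x\to0}u_r\le7/8$, whereas $\psi_r(0)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:thin}]
We first observe that
\begin{equation}\label{vol}
|\dom\cap B_r|\ge cr^N\qquad\text{for all small }r.
\end{equation}
This is part of $(\mathrm H_\dom^2)$. Under $(\mathrm H_\dom^1)$ it follows from $|B_r\setminus\dom|\le\|\psi_r\|_p^p=o(r^N)$. So we can fix a structural constant $\Theta\ge2$ such that $A=\dom\cap(B_{\Theta R}\setminus B_R)$ satisfies $|A|\ge|B_R|$ for all small $R$. The radius $R$ will be chosen in Step 4, independently of $h$.

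\step{1}{An auxiliary obstacle problem.}
Let $\psi=\psi_{\Theta R}$. The set $\{\psi<1\}\cap\dom\cap B_{\Theta R}$ is relatively compact in $\dom$. We choose a compact set $Z\subset\dom$ which contains it and satisfies $|\dom\setminus Z|\le R^{N+1}$.

Given $h$ as in the statement, put $b=\max(h,\psi)$. Then $0\le b\le1$, and $b=\psi$ in $Z\cup(\dom\cap B_{\Theta R})$. Let $e$ minimize $J(u)=\EE(u,u)$ over
\[\mathcal K=\{u\in W:\ u\ge h\text{ in }\dom,\ u=b\text{ in }\dom\setminus B_R\}.\]
A minimizer exists because $b\in\mathcal K$ and $|A|>0$. By truncation we may assume that $0\le e\le1$. For nonnegative $\phi\in W$ which are zero outside $B_R$, we claim that
\begin{equation}\label{signs}
\EE(e,\phi)\ge0,\qquad\text{and}\qquad\EE(e,\phi)\le0\ \text{ if in addition }\phi\in W_0 .
\end{equation}
The first inequality holds since $e+t\phi\in\mathcal K$ for $t>0$. For the second, let $u=e-t\phi$. Then $\max(u,h)\in\mathcal K$. Also $0\le(h-u)_+\le t\phi$, so that $(h-u)_+\in W_0$. By convexity of $J$ and $\LL h\le0$,
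\[J(\min(u,h))\ge J(h)-p\,\EE\big(h,(h-u)_+\big)\ge J(h).\]
Combining this with the lattice inequality $J(\max(u,h))+J(\min(u,h))\le J(u)+J(h)$, we get $J(e)\le J(\max(u,h))\le J(u)$. We conclude by letting $t\to0$.

\step{2}{The function $e$ is small at the scale $R$.}
Since $e=b$ outside $B_R$, the inequality $J(e)\le J(b)$ remains true when both integrals are restricted to pairs with at least one point in $B_R$. The function $b-\psi$ takes values in $[0,1]$ and is zero in $Z\cup(\dom\cap B_{\Theta R})$. Hence
\begin{align*}
\iint_{(\dom\cap B_R)\times\dom}|e(x)-e(y)|^p\,d\mu&\le C[\psi]^p+CR^{-\alpha}|\dom\setminus Z|\\
&\le C\delta^*(\Theta R)R^{N-\alpha}.
\end{align*}
For $x\in\dom\cap B_R$ we write $e(x)\le|e(x)-e(y)|+\psi(y)$ and average over $y\in A$. Outside $B_R$ we use $e\le\psi+1_{\dom\setminus Z}$. With \eqref{psi}, this gives
\begin{equation}\label{start}
R^{-N}\int_\dom e^p\le C\delta^*(\Theta R).
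\end{equation}

\step{3}{The flux through the boundary is controlled by capacity.}
Let $2r\le R$, and let $\phi\in W$ satisfy $0\le\phi\le1$ and be zero outside $B_r$. We claim that
\begin{equation}\label{flux}
\EE(e,\phi)\le C[\psi_r]^p .
\end{equation}
The function $\phi(1-\psi_r^p)$ has compact support in $\dom$. So \eqref{signs} gives $\EE(e,\phi(1-\psi_r^p))\le0$ and $\EE(e,(1-\phi)\psi_r^p)\ge0$. It follows that $\EE(e,\phi)\le\EE(e,\psi_r^p)$.

Next let $u=1-e\in[0,1]$. By \eqref{signs}, $\EE(u,u\psi_r^p)\le0$. We apply \eqref{alg} with $A_1=u(x)>A_2=u(y)$, $\xi=\psi_r(x)$ and $\zeta=\psi_r(y)$. Since $\max(\xi,\zeta)^p\le C\xi^p+C|\xi-\zeta|^p$, we find
\[\iint_{\dom\times\dom}|e(x)-e(y)|^p\max\big(\psi_r(x),\psi_r(y)\big)^p\,d\mu\le C[\psi_r]^p .\]
As $|\xi^p-\zeta^p|\le p\max(\xi,\zeta)^{p-1}|\xi-\zeta|$, H\"older's inequality gives $\EE(e,\psi_r^p)\le C[\psi_r]^p$. This proves \eqref{flux}.

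\step{4}{Iteration.}
Let $r_j=2^{-j-1}R$, $\dom_j=\dom\cap B_{r_j}$, $\delta_j=\delta^*(r_j)$ and $\theta^{p-1}=2^{-\alpha/2}$. Let $\kappa\in(0,1)$ be a structural constant, to be fixed below. Define
\begin{gather*}
d_0=\frac{1-\theta}4,\qquad d_{j+1}=\theta d_j+\Big(\frac{\delta_j}\kappa\Big)^{\frac1{p-1}},\\
l_0=0,\qquad l_{j+1}=l_j+d_j .
\end{gather*}
By \eqref{small}, \eqref{start} and $0\le e\le1$, we can choose $R$ so small that
\[\sum_{j\ge0}d_j\le\frac12,\qquad\Tail(e;r_0)\le d_0,\]
and that the following inequality holds for $j=0$:
\begin{equation}\label{ind}
r_j^{-N}\int_{\dom_j}(e-l_j)_+^q\le\kappa d_j^q .
\end{equation}
We prove \eqref{ind} for all $j$ by induction. Assume it holds up to $j$, and write $l=l_{j+1}$, $d=d_{j+1}$. For $i\le j$ we have $d_i\le\theta^{i-j-1}d$. Splitting into annuli and using H\"older's inequality,
\begin{equation}\label{tail}
\Tail(e-l;r_j)^{p-1}\le C\sum_{i\le j}2^{-(j-i)\alpha}d_i^{p-1}\le Cd^{p-1}.
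\end{equation}

We now rescale so that $r_j=1$, and let $\zeta$ be the rescaled $\psi_{r_j}$. Then
\[[\zeta]^p\le\delta_j\le\kappa d^{p-1}.\]
Set
\[z=\frac{(e-l)_+}d,\qquad E=\{z>0\}\cap B_1,\qquad w=(1+z)^\gamma-1 .\]
From \eqref{ind} and $d\ge\theta d_j$ we get
\begin{equation}\label{E1}
|E|\le\kappa,\qquad\int_E(1+z)^q\le C\kappa .
\end{equation}
We apply Lemma \ref{lem:cacc} to $e$ in $B_1$, with $\eta=1$ on $B_{1/2}$ and
\[\Phi(t)=1-\big(1+(t-l)_+/d\big)^{-\tau}.\]
This function is bounded by $1$ and concave on $[l,\infty)$. So $\omega(a,a')\le\Phi'(a)^{1-p}$ for $a>a'>l$, and we may take $\Gamma=Cd^{p-1}(1+z)^q1_E$. By \eqref{flux}, \eqref{tail} and \eqref{E1}, the three terms in Lemma \ref{lem:cacc} are all at most $C\kappa d^{p-1}$. Since $\Psi(e)=cd^{1-1/p}w$ up to an additive constant, \eqref{product} and \eqref{E1} yield
\[[w\eta]_\dom^p+\|w\eta\|_p^p\le C\kappa .\]

The function $w\eta$ need not be constant on the boundary, so we split it with $\zeta$. Note that $w^p\le z^{\gamma p}\le d^{1-p}$, because $z\le1/d$, $d\le1$ and $\gamma p<p-1$. The part $w\eta(1-\zeta)$ belongs to $W_0$ and satisfies
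\[[w\eta(1-\zeta)]_\dom^p\le C[w\eta]_\dom^p+Cd^{1-p}[\zeta]^p\le C\kappa .\]
By Lemma \ref{lem:sob} on $\R^N$, the other part satisfies
\[\|w\eta\zeta\|_{p\chi}^p\le d^{1-p}\|\zeta\|_{p\chi}^p\le Cd^{1-p}[\zeta]^p\le C\kappa .\]
Applying Lemma \ref{lem:sob} to the first part, we conclude that $\int_{\dom\cap B_{1/2}}w^{p\chi}\le C\kappa^\chi$.

Since $q=\gamma p\chi$, we have $z^q\le2^{-N-1}+Cw^{p\chi}$ on $E$. Therefore
\[2^N\int_{\dom\cap B_{1/2}}z^q\le\frac\kappa2+C\kappa^\chi .\]
Here $C$ is independent of $\kappa$, $R$ and $j$, and $\chi>1$. We fix $\kappa$ so that the right-hand side is at most $\kappa$. This is \eqref{ind} for $j+1$.

\step{5}{Conclusion.}
As $l_j\le1/2$ and $d_j\to0$, inequality \eqref{ind} gives
\[\big|\{e>3/4\}\cap\dom_j\big|\le(4d_j)^qr_j^N=o(r_j^N).\]
By \eqref{vol}, $h\le e\le3/4$ on a subset of $\dom_j$ of positive measure, for all large $j$.
\end{proof}

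\section{The Wiener criterion and the Feller property}\label{sec:main}

We call $u\in W$ a \emph{barrier} at $x_0\in\bd$ if $\LL u\ge0$, if $u$ has a positive lower bound on each compact subset of $\dom$, and if $u(x)\to0$ as $x\to x_0$.

\begin{theorem}\label{thm:main}
Let $\dom\subset\R^N$ be bounded and open, and let $x_0\in\bd$. Assume $(\mathrm H_k)$, and either $(\mathrm H_\dom^1)$ or $(\mathrm H_\dom^2)$. Then the following are equivalent.
\begin{itemize}
\item[(a)] The point $x_0$ is regular.
\item[(b)] For all $f\in L^\infty(\dom)$ and all Lipschitz $g$, the solution of \eqref{E} tends to $g(x_0)$ at $x_0$.
\item[(c)] There is a barrier at $x_0$.
\item[(d)] $\WW(x_0)=\infty$.
\end{itemize}
\end{theorem}

Let $\LL_{\R^N}$ be an operator of the same form as $\LL$, with the integral taken over $\R^N$ and a kernel satisfying $(\mathrm H_k)$ on $\R^N\times\R^N$. By \cite[Theorem 1.1]{KLL}, a point $x_0\in\bd$ is regular for the Dirichlet problem for $\LL_{\R^N}$, with exterior data, if and only if \eqref{wiener} holds with $F=\R^N\setminus\dom$. So we have the following consequence.

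\begin{corollary}
If $\alpha>1$, the operators $\LL$ and $\LL_{\R^N}$ have the same regular boundary points in every bounded open set.
\end{corollary}

For the second consequence, let $p=2$ and $k=c|x-y|^{-N-\alpha}$. The Dirichlet form $(\EE,W_0)$ defines a sub-Markov semigroup $(P_t)$ on $L^2(\dom)$, that of the censored $\alpha$-stable process \cite{BBC}. Let $C_0(\dom)$ be the space of continuous functions on $\dom$ which tend to $0$ at $\bd$.

\begin{corollary}\label{cor:feller}
Assume $(\mathrm H_\dom^1)$ or $(\mathrm H_\dom^2)$. Then $(P_t)$ restricts to a strongly continuous semigroup on $C_0(\dom)$ if and only if $\WW(x_0)=\infty$ for every $x_0\in\bd$.
\end{corollary}

\begin{remark}
Let $\alpha>1$. Then $|B_r\setminus\dom|\le C\delta(r)r^N$, so every point where the complement has positive upper density is regular, however thin or disconnected $\dom$ is. In the plane, the standard lower bound of capacity by Hausdorff content \cite[Section 5.1]{AH} gives $\delta\ge c$ at small scales whenever $\dom$ is simply connected. By Corollary \ref{cor:thick}, the data are then attained at a H\"older rate at every boundary point.

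When $\alpha\le1$, a Lipschitz hypersurface has zero capacity. Under $(\mathrm H_\dom^2)$, every point of an open Lipschitz portion of $\bd$ is therefore irregular for $\LL$, although it is regular for $\LL_{\R^N}$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Corollary \ref{cor:thick} shows that (d) implies (b). Clearly (b) implies (a), and (a) implies (d) by Corollary \ref{cor:thin}.

Assume (b), and let $u\ge0$ solve \eqref{E} with $f=1$ and $g=0$. We show that $u$ is a barrier. Let $B_{8r}(x)\subset\dom$ with $r\le1$, and suppose that $\inf_{B_r(x)}u=0$. Lemma \ref{lem:harnack} applies to $h=-u$, with $M=0$, zero right-hand side and any $\lambda>0$. It gives $u=0$ in $B_{8r}(x)$. Then $\EE(u,\phi)\le0$ for all $\phi\ge0$ supported in this ball, which contradicts $\LL u=1$. So (c) holds.

Finally, assume that $u$ is a barrier and that $\WW(x_0)<\infty$. Let $Z$ be given by Theorem \ref{thm:thin}, and let $t>0$ be a lower bound for $u$ on $Z$. Then $h=1-u/t$ satisfies the assumptions of that theorem but tends to $1$ at $x_0$. This contradiction shows that (c) implies (d).
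\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:feller}]
For bounded $f$, the function $Gf=\int_0^\infty P_tf\,dt$ is the solution of \eqref{E} with $g=0$. It is bounded. Its extension by zero solves in $\dom$ a fractional Laplace equation with a locally bounded right-hand side, so $Gf$ is continuous in $\dom$.

Assume that \eqref{wiener} holds everywhere on $\bd$. Then $Gf\in C_0(\dom)$ by Theorem \ref{thm:main}. If $\varphi\in C_c^\infty(\dom)$, then $f=\LL\varphi$ is bounded and $\varphi=Gf$. Hence $P_t\varphi=GP_tf\in C_0(\dom)$ and $\|P_t\varphi-\varphi\|_\infty\le t\|f\|_\infty$. We conclude by density.

Conversely, assume that $(P_t)$ is strongly continuous on $C_0(\dom)$, and take a strictly positive $f\in C_0(\dom)$. Since $P_t1$ decreases in $t$, we have $tP_t1\le G1\in L^\infty(\dom)$. By the semigroup property, $\|P_t1\|_\infty$ decays exponentially. So the integral defining $Gf$ converges in $C_0(\dom)$. By strong continuity $Gf>0$ in $\dom$. Thus $Gf$ is a barrier at every boundary point, and Theorem \ref{thm:main} applies.
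\end{proof}

\appendix
\section{Sobolev and capacity inequalities}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:sob}]
We only use that $|X\cap B_\rho(x)|\ge c\rho^N$ for $x\in X$ and $\rho\le1$, which is also true of $\R^N$. Let
\[a=\|w\|_{L^p(X)}^p>0,\qquad U(x)=\int_X\frac{|w(x)-w(y)|^p}{|x-y|^{N+\alpha}}\,dy .\]
Averaging $|w(x)|\le|w(x)-w(y)|+|w(y)|$ over $y\in X\cap B_\rho(x)$ gives
\[|w(x)|^p\le C\rho^\alpha U(x)+C\rho^{-N}a .\]
If $U(x)\le a$ we take $\rho=1$, and if $a<U(x)<\infty$ we take $\rho^{N+\alpha}=a/U(x)$. In both cases
\[|w(x)|^{p\chi}\le Ca^{\alpha/N}\big(|w(x)|^p+U(x)\big),\]
and it remains to integrate over $X$. The statement for $W_0$ follows from Proposition \ref{prop:jumps}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:cap}]
Multiplying $w$ by a cutoff in $B_3$ equal to $1$ on $B_2$, and approximating in $W$, we may assume that $w\in C_c^\infty(\dom)$. Let $v=M-w$, so that $v=M$ near $F$.

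Under $(\mathrm H_\dom^1)$, take a smooth cutoff $\eta$ in $B_2$, equal to $1$ on $\overline B_1$. Then $\eta v/M$ is admissible for $\capa(F\cap\overline B_1,B_2)$. The result follows from \eqref{product} and Proposition \ref{prop:jumps}.

Under $(\mathrm H_\dom^2)$, let $\mathcal G_s$ be the Bessel kernel and
\[C_{s,p}(E)=\inf\{\|\varphi\|_p^p:\ \varphi\ge0,\ \mathcal G_s*\varphi\ge1\text{ on }E\}.\]
We use the classical fact that, for $sp\le N$, the capacity defined by the norm of $W^{s,p}(\R^N)$ is comparable to $C_{s,p}$ on compact sets \cite[Section 4.4]{AH}. Together with \eqref{product}, it gives $\delta(1)\le C\,C_{s,p}(F\cap\overline B_1)$.

Define
\[U(y)=\int_{\dom\cap B_2}\frac{|v(y)-v(y')|^p}{|y-y'|^{N+\alpha}}\,dy',\qquad\varphi=\big(U^{1/p}+|v|\big)1_{\dom\cap B_2}.\]
Fix $x\in F\cap\overline B_1$, and let $m_j$ be the mean of $v$ on $\dom\cap B_{2^{-j}}(x)$. Then $m_j=M$ for large $j$. The density condition and H\"older's inequality give
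\[|m_0|\le C\int_{B_1(x)}\varphi,\qquad|m_j-m_{j+1}|\le C2^{j(N-s)}\int_{B_{2^{-j}}(x)}\varphi .\]
Summing over $j$, we obtain
\[M\le C\int_{B_1(x)}\frac{\varphi(y)}{|x-y|^{N-s}}\,dy\le C\,\mathcal G_s*\varphi(x).\]
Hence $M^pC_{s,p}(F\cap\overline B_1)\le C\|\varphi\|_p^p$, which is the desired inequality.
\end{proof}

\end{document}
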